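# A short proof that ε-affine Kähler geodesics are non-degenerate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long Li proved that a weak geodesic with smooth Kähler endpoints is uniformly fibrewise non-degenerate if the Mabuchi functional is ε-affine along it. We deduce this from one differential inequality along the smooth ε-geodesics, followed by Hölder's inequality. The same inequality gives a short proof of Li's $L^2$-convergence theorem for volume elements. It also leads to a proof of his conjecture that an ε-affine geodesic is generated by a holomorphic vector field.

## 1. Setting and results

Let $(X,\omega)$ be a compact Kähler manifold of dimension $n$ with $\int_X\omega^n=1$. Write $\mathrm{Ric}$ for the Ricci form of $\omega$, $\underline R$ for its average scalar curvature, and $\omega_\varphi=\omega+i\partial_X\bar\partial_X\varphi$. The Mabuchi functional is
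$$
\mathcal M(\varphi)=\underline R\,\mathcal E(\varphi)-\mathcal E^{\mathrm{Ric}}(\varphi)+\int_X\log\frac{\omega_\varphi^n}{\omega^n}\;\omega_\varphi^n,
$$
where
$$
\mathcal E(\varphi)=\frac1{n+1}\sum_{k=0}^n\int_X\varphi\,\omega^k\wedge\omega_\varphi^{n-k},\qquad
\mathcal E^{\mathrm{Ric}}(\varphi)=\sum_{k=0}^{n-1}\int_X\varphi\,\omega^k\wedge\omega_\varphi^{n-1-k}\wedge\mathrm{Ric}.
$$

For $\tau\in\mathbb C$ put $t=\tau+\bar\tau$, and let $Y=(\{0\le t\le1\}/i\mathbb Z)\times X$, with the product metric $\Omega=\omega+i\,d\tau\wedge d\bar\tau$. We regard functions on $[0,1]\times X$ as functions on $Y$. Let $d\mu=dt\,\omega^n$, a probability measure on $[0,1]\times X$.

Fix smooth Kähler potentials $\psi_0,\psi_1$. The only deep result we use is the one that defines the objects in question.

**Chen's theorem** ([C], with complements in [Bł]). *For small $\varepsilon>0$ there is a unique $\varphi=\varphi_\varepsilon\in C^\infty([0,1]\times X)$ with boundary values $\psi_0,\psi_1$ such that*
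$$
G:=\omega+i\partial\bar\partial\varphi>0,\qquad G^{n+1}=\varepsilon\,\Omega^{n+1}\quad\text{on }Y.\tag{1}
$$
*There is a constant $\Lambda$, independent of $\varepsilon$, with*
$$
|\varphi|\le\Lambda,\qquad G\le\Lambda\Omega.\tag{2}
$$
*As $\varepsilon\to0$, the ε-geodesics $\varphi_\varepsilon$ converge in $C^1([0,1]\times X)$ to the weak geodesic $\psi=(\psi_t)$ joining $\psi_0$ to $\psi_1$.*

Put $K(t)=K_\varepsilon(t)=\mathcal M(\varphi_\varepsilon(t,\cdot))$. Following [L1], $\mathcal M$ is **ε-affine** along $\psi$ if there is a constant $C_0$ such that, for all small $\varepsilon$,
$$
K'(1)-K'(0)\le C_0\,\varepsilon.\tag{H}
$$
Our normalisation of (1) differs from that of [L1] by a constant factor in $\varepsilon$, which does not affect this condition.

**Theorem A.** *If* (H) *holds, there is $\kappa>0$ such that $\omega_{\psi_t}\ge\kappa\,\omega$ for every $t\in[0,1]$.*

**Theorem B.** *If $t\mapsto\mathcal M(\psi_t)$ is affine, then for every $t\in[0,1]$ we have $\omega_{\varphi_\varepsilon(t,\cdot)}^n/\omega^n\to\omega_{\psi_t}^n/\omega^n$ in $L^2(X)$ as $\varepsilon\to0$.*

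**Theorem C.** *If* (H) *holds, there is a holomorphic vector field $\xi$ on $X$ such that the flow $\Psi_t$ of $\operatorname{Re}\xi$ satisfies $\Psi_t^*\omega_{\psi_t}=\omega_{\psi_0}$ for all $t\in[0,1]$.*

### Previous work

Theorem A is the main theorem of Li [L1, Theorem 1.2]. It is stated there for almost every $t$ and with a strict inequality, which follows on halving $\kappa$. Theorem B is [L1, Theorem 1.1]. Some hypothesis is needed in Theorem A: Xiao and Yao [XY] construct degenerate geodesics with smooth Kähler endpoints on every compact Kähler manifold.

Theorem C is conjectured in the introduction of [L1]. It is obtained there when $c_1(X)<0$ or $c_1(X)=0$, and in [L2] when the endpoints minimise $\mathcal M$.

Li's proof of Theorem A is the only one I know. It uses:

1. the convexity of $\mathcal M$ and its truncations along weak geodesics, due to Berman–Berndtsson [BB] (see also [CLP]);
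2. the "gap phenomenon" of [L2] for the volume element of the weak geodesic;
3. Theorem B, proved from the almost-convexity and semicontinuity results of Chen–Li–Păun [CLP];
4. a gradient estimate for the volume elements on sets that vary with $\varepsilon$;
5. a measure-theoretic proposition, proved by slicing and induction on the dimension, followed by a covering argument.

### What is new

The proof of Theorem A below (§§2–3) uses none of these five ingredients. It involves only smooth functions until the last step, which passes to the limit in a linear inequality.

The idea of truncating the entropy comes from [BB]. It was applied to ε-geodesics in [CLP, §5], where the truncated functional is shown to have second derivative at least $-C\varepsilon$. The idea of comparing truncations underlies the gap phenomenon of [L2].

The new point is to keep a positive term that is discarded in [CLP] and [L1]. This term controls $\operatorname{tr}_{\omega_\varphi}\omega$ exactly where $\omega_\varphi$ degenerates.

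Theorems B and C are proved in §§4–5 and are not used for Theorem A. To my knowledge Theorem C is new.

## 2. Two standard formulas

Throughout, $C$ denotes constants independent of $\varepsilon$ and $t$. Put
$$
f=\log\frac{\omega_\varphi^n}{\omega^n},\qquad
\sigma=\operatorname{tr}_{\omega_\varphi}\omega,\qquad
\Delta=\operatorname{tr}_G i\partial\bar\partial,\qquad
q=\Delta f-\operatorname{tr}_G\mathrm{Ric}.
$$
Here $\operatorname{tr}_G$ is the trace on $Y$, and $\operatorname{tr}_{\omega_\varphi}$ is the trace on the fibres $\{\tau\}\times X$. The eigenvalues of $\omega_\varphi$ with respect to $\omega$ lie in $[1/\sigma,\Lambda]$ and have product $e^f$. Hence
$$
\omega_\varphi\ge\Lambda^{1-n}e^f\omega,\qquad e^f\sigma^n\ge1.\tag{3}
$$

**Second variation.** By (1), every $(1,1)$-form $\gamma$ on $Y$ satisfies
$$
\gamma\wedge G^n=\varepsilon\,(\operatorname{tr}_G\gamma)\,i\,d\tau\wedge d\bar\tau\wedge\omega^n.
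$$
The operator $i\partial\bar\partial$ commutes with integration over $X$. Applied to $\mathcal E(\varphi)$ and $\mathcal E^{\mathrm{Ric}}(\varphi)$, it gives sums that telescope to $\frac1{n+1}\int_XG^{n+1}$ and $\int_X\mathrm{Ric}\wedge G^n$. Therefore, for every smooth $u$ on $[0,1]\times X$,
$$
\frac{d^2}{dt^2}\int_Xu\,\omega_\varphi^n=\varepsilon\int_X\Delta u\;\omega^n,
\qquad
K''=\varepsilon\int_X(q+\underline R)\,\omega^n.\tag{4}
$$

**Bochner's formula.** This is the Chern–Lu computation [Lu] for the holomorphic form $\alpha=d\tau$. By (1), the Ricci form of $G$ is $\mathrm{Ric}$. By Cramer's rule, $|\alpha|_G^2=e^f/\varepsilon$. Let $V$ be a $G$-unit $(1,0)$-vector orthogonal to the fibre, so that
$$
\operatorname{tr}_G\gamma=\operatorname{tr}_{\omega_\varphi}\gamma+\gamma_{V\bar V}.\tag{5}
$$
With norms and connection taken from $G$, Bochner's formula reads
$$
\Delta|\alpha|^2=|\nabla\alpha|^2+|\alpha|^2\,\mathrm{Ric}_{V\bar V}.
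$$
Let $\beta=\nabla\alpha-\partial\log|\alpha|^2\otimes\alpha$ be the component of $\nabla\alpha$ orthogonal to $\alpha$. Then
$$
\Delta f=\Delta\log|\alpha|^2=\mathrm{Ric}_{V\bar V}+|\beta|^2/|\alpha|^2,
$$
and (5) gives
$$
q+\operatorname{tr}_{\omega_\varphi}\mathrm{Ric}=|\beta|^2/|\alpha|^2\ge0.\tag{6}
$$

## 3. Proof of Theorem A

Choose $A\ge2$ with $\mathrm{Ric}\le(\tfrac A2-1)\,\omega$. Choose $B$ so that
$$
w:=f+A\varphi+B
$$
is positive at $t=0$ and $t=1$. Neither constant depends on $\varepsilon$, because the endpoints are fixed.

Fix a smooth convex function $h:\mathbb R\to[0,\infty)$ that vanishes exactly on $[0,\infty)$ and has $h'=-\frac12$ on $(-\infty,-1]$. Thus $-\frac12\le h'\le0$. Put
$$
u=h(w),\qquad N(t)=\int_Xu\,\omega_\varphi^n\ge0.
$$
For each $\varepsilon$, the function $N$ vanishes near $t=0$ and $t=1$.

**Lemma.** *For $j=1,2$, and without assuming* (H),
$$
(K+jN)''\ge\varepsilon\Big(\int_X\sigma\,\omega^n-C\Big).
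$$

*Proof.* Since $\Delta\varphi=n+1-\operatorname{tr}_G\omega$, we have
$$
\Delta w=q-\operatorname{tr}_G(A\omega-\mathrm{Ric})+A(n+1).
$$
Put $p=-jh'(w)\in[0,1]$. Using (6), and (5) for the semipositive form $A\omega-\mathrm{Ric}$, we get
$$
\begin{aligned}
q-p\,\Delta w&=(1-p)\,q+p\operatorname{tr}_G(A\omega-\mathrm{Ric})-pA(n+1)\\
&\ge-(1-p)\operatorname{tr}_{\omega_\varphi}\mathrm{Ric}+p\operatorname{tr}_{\omega_\varphi}(A\omega-\mathrm{Ric})-A(n+1)\\
&=pA\sigma-\operatorname{tr}_{\omega_\varphi}\mathrm{Ric}-A(n+1)\\
&\ge\sigma+A\,(p-\tfrac12)\,\sigma-A(n+1).
\end{aligned}
$$
Where $w\le-1$ we have $p\ge\frac12$. Where $w\ge-1$ we have $f\ge-C$ by (2), so $\sigma\le C$ by (3). In both cases $q-p\,\Delta w\ge\sigma-C$. By the chain rule,
$$
q+j\Delta u\ge\sigma-C+j\,h''(w)\,|\partial w|_G^2.\tag{7}
$$
Drop the last term, which is nonnegative, and apply (4). ∎

Now assume (H). Since $N'(0)=N'(1)=0$, we have $\int_0^1(K+jN)''\,dt\le C_0\varepsilon$. The Lemma therefore gives both
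$$
\int\sigma\,d\mu\le C\qquad\text{and}\qquad\int_0^1|(K+jN)''|\,dt\le C\varepsilon\quad(j=1,2).\tag{8}
$$
Since $N=(K+2N)-(K+N)$ and $N(0)=N'(0)=0$, it follows that
$$
N(t)\le\int_0^1|N''|\,dt\le C\varepsilon .
$$
Hence $\int ue^f\,d\mu=\int_0^1N\,dt\le C\varepsilon$.

Put $\theta=\frac1{n+1}$. By (3), $u^\theta\le(ue^f)^\theta\sigma^{1-\theta}$, so Hölder's inequality gives
$$
\int u^\theta\,d\mu\le\Big(\int ue^f\,d\mu\Big)^{\theta}\Big(\int\sigma\,d\mu\Big)^{1-\theta}\le C\varepsilon^\theta.\tag{9}
$$

Where $u\le1$ we have $w\ge-3$. There (2) and (3) give $\omega_\varphi\ge\kappa\omega$, with
$$
\kappa=\Lambda^{1-n}e^{-3-A\Lambda-B}.
$$
Where $u>1$ we still have $\omega_\varphi\ge0$. So, everywhere on $[0,1]\times X$,
$$
\omega_\varphi\ge\kappa\,(1-u^\theta)\,\omega.
$$

Wedge this with a smooth positive $(n-1,n-1)$-form $\chi$ on $X$ and integrate over $I\times X$, where $I\subset[0,1]$ is any interval. Let $\varepsilon\to0$. By (9) and the uniform convergence $\varphi_\varepsilon\to\psi$,
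$$
\int_I\Big(\int_X(\omega_{\psi_t}-\kappa\omega)\wedge\chi\Big)dt\ge0.
$$
The inner integral is continuous in $t$, because $\psi$ is continuous. It is therefore nonnegative for every $t$ and every $\chi$. Thus $\omega_{\psi_t}\ge\kappa\omega$ for every $t\in[0,1]$. ∎

## 4. Proof of Theorem B

By the Lemma, $K+N-C\varepsilon\,t(1-t)$ is convex. Since $N\ge0$, $N(0)=N(1)=0$, and $\mathcal M(\psi_t)$ is affine,
$$
K(t)\le(1-t)\mathcal M(\psi_0)+t\,\mathcal M(\psi_1)+C\varepsilon=\mathcal M(\psi_t)+C\varepsilon.\tag{10}
$$

Fix $t$, and put $F_\varepsilon=e^{f(t,\cdot)}\in[0,\Lambda^n]$ and $F=\omega_{\psi_t}^n/\omega^n$. Mixed Monge–Ampère measures are weakly continuous under uniform convergence of continuous potentials [BT]. So the terms $\mathcal E$ and $\mathcal E^{\mathrm{Ric}}$ in (10) converge. Also $F_\varepsilon\to F$ weakly in $L^2$, since the $F_\varepsilon$ are uniformly bounded. Thus (10) gives
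$$
\limsup_{\varepsilon\to0}\int_XF_\varepsilon\log F_\varepsilon\;\omega^n\le\int_XF\log F\;\omega^n.
$$

The function $g(x)=x\log x-x^2/(2\Lambda^n)$ is continuous and convex on $[0,\Lambda^n]$. Weak convergence therefore gives
$$
\liminf_{\varepsilon\to0}\int_Xg(F_\varepsilon)\,\omega^n\ge\int_Xg(F)\,\omega^n.
$$
Subtracting, we obtain $\limsup\|F_\varepsilon\|_{L^2}\le\|F\|_{L^2}$. Together with weak convergence, this gives strong convergence. ∎

## 5. Proof of Theorem C

We use the two nonnegative terms dropped from (6) and (7).

Let $v$ be the $(1,0)$-vector field on $Y$ that is $G$-orthogonal to the fibres and satisfies $d\tau(v)=1$. It is the metric dual of $\alpha/|\alpha|^2$, and $\nabla^{1,0}(\alpha/|\alpha|^2)=\beta/|\alpha|^2$. Hence
$$
|\bar\partial v|_G=|\beta|/|\alpha|^2,\qquad \iota_vG=i\,\varepsilon e^{-f}\,d\bar\tau.\tag{11}
$$
In particular, $|\beta|^2/|\alpha|^2=\varepsilon^{-1}e^f|\bar\partial v|_G^2$.

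By (4) and (H), we have $\int q\,d\mu\le C$ and $\int\Delta u\,d\mu=0$. Integrating (6) and (7), and using $\int\sigma\,d\mu\le C$ from (8), we get
$$
\int e^f\,|\bar\partial v|_G^2\,d\mu\le C\varepsilon,\qquad
\int h''(w)\,|\partial w|_G^2\,d\mu\le C.\tag{12}
$$

By (9), $\min(w,0)\to0$ in measure. The functions $h'$ and $h''$ are bounded, continuous, and zero on $[0,\infty)$. Therefore
$$
\eta:=1+2h'(w)\to1\quad\text{and}\quad h''(w)\to0\qquad\text{in }L^1(\mu).\tag{13}
$$

Put $Z_\varepsilon=\eta v$. This field is supported in $\{w\ge-1\}$, where $e^{-f}\le C$ and $\omega_\varphi\ge\kappa\omega$. The vector $\partial_\tau-v$ is the $G$-orthogonal projection of $\partial_\tau$ to the fibre, and $\bar\partial v$ takes values tangent to the fibres. So on this set, $G\le\Lambda\Omega$ gives
$$
|v|_\Omega\le C,\qquad|\bar\partial v|_\Omega\le C|\bar\partial v|_G,\qquad|\partial w|_\Omega\le C|\partial w|_G.
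$$
Hence $Z_\varepsilon$ is uniformly bounded, and
$$
|\bar\partial Z_\varepsilon|_\Omega\le C\,e^{f/2}|\bar\partial v|_G+C\,h''(w)\,|\partial w|_G.
$$
By (12), $\bar\partial Z_\varepsilon$ is bounded in $L^2$. By (12), (13) and Cauchy–Schwarz, it tends to $0$ in $L^1$.

The interior elliptic estimate for $\bar\partial$ now bounds $Z_\varepsilon$ in $W^{1,2}_{\rm loc}$. By Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$ to a vector field $Z$ on the interior of $Y$, and $\bar\partial Z=0$. This field is holomorphic and independent of $\operatorname{Im}\tau$, so it is independent of $\tau$. By (13), $d\tau(Z)=1$. Thus $Z=\partial_\tau+\xi$, with $\xi$ a holomorphic vector field on $X$.

By (11), $\iota_{Z_\varepsilon}G\to0$ uniformly. By (2), $G$ converges weakly in $L^2$ to $G_0=\omega+i\partial\bar\partial\psi$. Since $Z_\varepsilon$ converges strongly, $\iota_ZG_0=0$.

The current $G_0$ is real and closed. By Cartan's formula it is therefore invariant under the local flow of $\operatorname{Re}Z$, which at time $a$ is $(t,x)\mapsto(t+a,\Psi_a(x))$. Taking the components along $X$ shows that $\frac d{dt}\Psi_t^*\omega_{\psi_t}=0$ in the sense of distributions. The currents $\Psi_t^*\omega_{\psi_t}$ depend weakly continuously on $t\in[0,1]$, so they all equal $\omega_{\psi_0}$. ∎

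**Remarks.**

1. If both endpoints have constant scalar curvature, they are critical points of $\mathcal M$. Then $K'(0)=K'(1)=0$, so (H) holds. Theorem C thus reproves the theorem of Berman and Berndtsson [BB] that such metrics are unique in their Kähler class up to $\mathrm{Aut}_0(X)$.

2. The proofs of Theorems A and C need (H) only along a sequence $\varepsilon\to0$. We do not claim either conclusion under the weaker assumption that $\mathcal M(\psi_t)$ is affine.
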